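\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\title[Ramanujan's theta quotients without product identities]{Ramanujan's theta quotients as partition Eisenstein traces: a proof without product identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amdeberhan, Ono and Singh expressed Ramanujan's series $U_{2t}$ and $V_{2t}$ as explicit traces of partition Eisenstein series, using the triple and quintuple product identities. We prove both formulas, for all $t$, directly from the defining series. The formula for $U_{2t}$ comes from one telescoping sum, and the formula for $V_{2t}$ then follows from one reflection of a plane lattice. No theorem on $q$-series, elliptic functions or modular forms is used.
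\end{abstract}

\maketitle

\section{Introduction}

On page 369 of his lost notebook \cite{R}, Ramanujan considered the $q$-series
\[
U_{2t}=\frac{\sum_{n\ge0}(-1)^n(2n+1)^{2t+1}q^{n(n+1)/2}}{\sum_{n\ge0}(-1)^n(2n+1)q^{n(n+1)/2}},
\qquad
V_{2t}=\frac{\sum_{n\in\Z}(-1)^n(6n+1)^{2t}q^{n(3n+1)/2}}{\sum_{n\in\Z}(-1)^nq^{n(3n+1)/2}}.
\]
The Bernoulli numbers $B_{2k}$ and the Eisenstein series $E_{2k}$ are given by
\begin{equation}\label{defs}
\coth x=\frac1x+\sum_{k\ge1}\frac{4^kB_{2k}}{(2k)!}\,x^{2k-1},
\qquad
E_{2k}=1-\frac{4k}{B_{2k}}\sum_{d\ge1}\frac{d^{2k-1}q^d}{1-q^d}.
\end{equation}
We write $\lambda=(1^{m_1},\dots,t^{m_t})\vdash t$ for the partition of $t$ with $m_k$ parts equal to $k$.

\begin{theorem}[Amdeberhan--Ono--Singh {\cite[Theorem 1.2]{AOS}}]
For every integer $t\ge1$,
\begin{align*}
U_{2t}&=4^t(2t+1)!\sum_{\lambda\vdash t}\prod_{k=1}^t\frac1{m_k!}
\left(\frac{B_{2k}E_{2k}}{2k\,(2k)!}\right)^{m_k},\\
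V_{2t}&=4^t(2t)!\sum_{\lambda\vdash t}\prod_{k=1}^t\frac1{m_k!}
\left(\frac{(4^k-1)B_{2k}E_{2k}}{2k\,(2k)!}\right)^{m_k}.
\end{align*}
\end{theorem}

The right sides are the traces $\operatorname{Tr}_t(\phi_U;q)$ and $\operatorname{Tr}_t(\phi_V;q)$ of \cite{AOS}.

\subsection*{Previous work}
Ramanujan claimed that $U_{2t}$ and $V_{2t}$ are polynomials of weight $2t$ in $E_2,E_4,E_6$. This was proved, without explicit formulas, by Berndt and Yee \cite{BY} and by Berndt, Chan, Liu and Yesilyurt \cite{BCLY}.

The proof of the Theorem in \cite{AOS} quotes four identities: the Jacobi triple product, the quintuple product, Euler's pentagonal number theorem, and Jacobi's formula for $\prod(1-q^n)^3$. It converts three infinite products into exponentials of Lambert series in $q$ and $q^2$, recombines them, and extracts coefficients with cycle index polynomials.

Amdeberhan, Griffin and Ono \cite[\S2]{AGO} treat the theta function behind $U_{2t}$ through the triple product and the Weierstrass $\sigma$-function. Matsusaka \cite[\S2]{M} combines product identities with Fa\`a di Bruno's formula to obtain short proofs of other Bell polynomial formulas for $U_{2t}$ and $V_{2t}$. He notes that a further argument is needed to reach the weights $\phi_V$. The shortest earlier route to the Theorem that we know is a streamlining of \cite{AOS}: quote the triple product, quote the quintuple product as a quotient of triple products, and expand the logarithms.

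\subsection*{What is new}
We give a complete proof that needs none of the four identities and never introduces their infinite products. They are replaced by two observations.
\begin{enumerate}
\item The sum $\sum_{d\ne0}(-1)^dq^{d(d+1)/2+nd}/(1-q^d)$ vanishes at $n=0$ and increases by $1$ when $n$ does.
\item The reflection $(m,n)\mapsto\bigl(\frac{m+3n}2,\frac{m-n}2\bigr)$ preserves $\frac{m(m+1)}2+\frac{n(3n+1)}2$.
\end{enumerate}
The rest is the comparison of Taylor coefficients that the product proofs also require. The whole argument is in Section~\ref{proof}. It uses only elementary calculus, and it never evaluates the denominators of $U_{2t}$ and $V_{2t}$. Section~\ref{products}, which is not needed for the Theorem, shows that the four identities assumed in \cite{AOS} come out as consequences.

\subsection*{Sources of ideas}
The generating functions \eqref{gf} and the final extraction of coefficients are as in \cite{AOS}. Our two lemmas are classical as statements. Lemma~\ref{ode} is the Fourier expansion of $\vartheta_1'/\vartheta_1$, usually deduced from the triple product \cite[Chapter XXI]{WW}. Lemma~\ref{dup} is the series form of the quintuple product identity. The devices in their proofs also have precedents. Atkin and Swinnerton-Dyer \cite{ASD} reflect and shift similar Lambert sums. Carlitz and Subbarao \cite{CS} derive the quintuple product from the triple product by rearranging a double series. Cancellation through symmetries of $m^2+3n^2$ goes back to Jacobi \cite{J}. Our contribution is the resulting direct proof of the Theorem.

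\section{The proof}\label{proof}

Both sides of each formula are power series in $q$ that converge near $0$. So it suffices to treat real $q\in(0,1)$ small enough that the two denominators are nonzero. Fix such a $q$ and put
\[
a_n=(-1)^nq^{n(n+1)/2},\qquad b_n=(-1)^nq^{n(3n+1)/2}\qquad(n\in\Z).
\]
Note that $a_{-1-n}=-a_n$, and hence $\sum_{n\in\Z}a_n=0$. Define
\[
F(x)=\sum_{n\ge0}a_n\sinh\bigl((2n+1)x\bigr)=\frac12\sum_{n\in\Z}a_ne^{(2n+1)x},
\qquad
G(x)=\sum_{n\in\Z}b_n\cosh\bigl((6n+1)x\bigr).
\]
Since $a_n$ and $b_n$ decay faster than any exponential, these series may be differentiated, expanded and rearranged freely. By the definitions of $U_{2t}$ and $V_{2t}$,
\begin{equation}\label{gf}
\frac{F(x)}{F'(0)}=\sum_{t\ge0}U_{2t}\frac{x^{2t+1}}{(2t+1)!},
\qquad
\frac{G(x)}{G(0)}=\sum_{t\ge0}V_{2t}\frac{x^{2t}}{(2t)!}.
\end{equation}

\begin{lemma}\label{ode}
If $1<e^{2x}<1/q$, then $F'(x)=L(x)F(x)$, where
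\[
L(x)=1+2\sum_{d\in\Z\setminus\{0\}}\frac{e^{-2dx}}{1-q^d}.
\]
\end{lemma}

\begin{proof}
The series $L$ converges absolutely in this range. Multiplying it by $F$ and using $a_{n+d}=a_na_dq^{nd}$, we get
\[
L(x)F(x)=\frac12\sum_{n\in\Z}(1+2S_n)\,a_ne^{(2n+1)x},
\qquad\text{where}\quad
S_n=\sum_{d\ne0}\frac{a_dq^{nd}}{1-q^d}.
\]
So it suffices to show that $S_n=n$ for all $n\in\Z$. Since $a_{-d}=q^{-d}a_d$, the terms $d$ and $-d$ of $S_0$ cancel, and $S_0=0$. Moreover,
\[
S_{n+1}-S_n=-\sum_{d\ne0}a_dq^{nd}=1-\frac1{a_n}\sum_{d\in\Z}a_{n+d}=1.\qedhere
\]
\end{proof}

\begin{lemma}\label{dup}
For all $x$, we have $2F(x)G(x)=F(2x)G(0)$.
\end{lemma}

\begin{proof}
The substitution $m\mapsto-1-m$ preserves $a_m\sinh((2m+1)x)$ and changes the parity of $m$. So $F(x)$ is the sum of these terms over all even $m\in\Z$, and also over all odd $m\in\Z$. For the $n$th term of $G$, take $m$ of the same parity as $n$. This gives
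\begin{equation}\label{FG}
F(x)G(y)=\sum_{(m,n)\in\Lambda}w(m,n)\sinh\bigl((2m+1)x\bigr)\cosh\bigl((6n+1)y\bigr),
\end{equation}
where $\Lambda=\{(m,n)\in\Z^2: m+n\text{ even}\}$ and $w(m,n)=q^{(m^2+3n^2+m+n)/2}$. In particular,
\[
2F(x)G(x)=\sum_{\Lambda}w(m,n)\sinh\bigl(2(m+3n+1)x\bigr)
+\sum_{\Lambda}w(m,n)\sinh\bigl(2(m-3n)x\bigr).
\]
The linear involution
\[
(m,n)\longmapsto\Bigl(\frac{m+3n}2,\ \frac{m-n}2\Bigr)
\]
preserves $m+n$ and $m^2+3n^2$, so it permutes $\Lambda$ and preserves $w$. It changes the sign of $m-3n$, so the second sum is zero. It turns $m+3n+1$ into $2m+1$, so the first sum is $F(2x)G(0)$ by \eqref{FG}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $x>0$ be small. Pair the terms $d$ and $-d$ of $L$, and use $1+2\sum_{d\ge1}e^{-2dx}=\coth x$, to get
\begin{equation}\label{L}
L(x)=\coth x-4\sum_{d\ge1}\frac{q^d}{1-q^d}\sinh(2dx).
\end{equation}
Expand each $\sinh$ in powers of $x$. The resulting double sum has positive terms, so it may be rearranged, and \eqref{defs} gives
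\[
L(x)=\frac1x+\sum_{k\ge1}\frac{4^kB_{2k}E_{2k}}{(2k)!}\,x^{2k-1}=\frac1x+H'(x),
\qquad
H(x):=\sum_{k\ge1}\frac{B_{2k}E_{2k}}{2k\,(2k)!}\,(2x)^{2k}.
\]
By Lemma~\ref{ode}, the function $F(x)e^{-H(x)}/x$ has derivative zero, so it equals its limit $F'(0)$ at $x=0$. With Lemma~\ref{dup}, this yields
\[
\frac{F(x)}{F'(0)}=x\,e^{H(x)},
\qquad
\frac{G(x)}{G(0)}=\frac{F(2x)}{2F(x)}=e^{H(2x)-H(x)}.
\]
By multiplying exponential series, we see that the coefficient of $x^{2t}$ in $\exp\bigl(\sum_{k\ge1}y_k(2x)^{2k}\bigr)$ is
\[
4^t\sum_{\lambda\vdash t}\prod_{k=1}^t\frac{y_k^{m_k}}{m_k!}.
\]
For $H(x)$ we have $y_k=B_{2k}E_{2k}/(2k\,(2k)!)$, and for $H(2x)-H(x)$ this value is multiplied by $4^k-1$. Comparison with \eqref{gf} gives both formulas.
\end{proof}

\section{The product identities as consequences}\label{products}

Let $P=\prod_{j\ge1}(1-q^j)$ and $D=q\,\frac{d}{dq}$. Termwise differentiation gives
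\[
E_2=1+24\,D\log P,\qquad U_2=1+8\,D\log F'(0),\qquad V_2=1+24\,D\log G(0).
\]
The case $t=1$ of the Theorem says that $U_2=V_2=E_2$. Since $P$, $F'(0)$ and $G(0)$ all have constant term $1$, it follows that
\[
F'(0)=P^3,\qquad G(0)=P.
\]
These are Jacobi's formula and Euler's pentagonal number theorem. Next,
\[
F(x)=P\sinh x\prod_{j\ge1}(1-q^je^{2x})(1-q^je^{-2x}),
\]
because both sides have logarithmic derivative \eqref{L} and have derivative $P^3$ at $x=0$. This is the triple product identity. Substituting it into Lemma~\ref{dup} gives the quintuple product identity
\[
G(x)=P\cosh x\prod_{j\ge1}(1+q^je^{2x})(1+q^je^{-2x})(1-q^{2j-1}e^{4x})(1-q^{2j-1}e^{-4x}).
\]
By analytic continuation, these identities hold for all complex $x$ and $|q|<1$. In particular, the denominators of $U_{2t}$ and $V_{2t}$ have no zeros in the unit disc, so the Theorem also holds at every point of the disc.

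\end{document}
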